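\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Rc}{\mathsf R}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Transition probability and total crossing in the multi-species TASEP with species-dependent rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the multi-species totally asymmetric simple exclusion process in which species $a$ overtakes species $b<a$ at rate $x_a-y_b$. For any number of species and any initial and final configurations, we give the transition probability on $\Z$ as an explicit nested contour integral. Using commuting transfer matrices, we show that the crossing times of blocks on a segment are jointly distributed as inhomogeneous last passage times, and that no other rates have this property. On $\Z$, the cumulative total crossing probability for step initial data is also a last passage probability. For large blocks the crossing times become independent Tracy--Widom variables, and the cumulative probability factorizes into Tracy--Widom and Gaussian distribution functions.
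\end{abstract}

\maketitle

\section{Introduction}

The totally asymmetric simple exclusion process (TASEP) is a basic model of driven transport in the Kardar--Parisi--Zhang universality class. Much of its analysis rests on two exact results. One is Sch\"utz's formula for the transition probability \cite{S}. The other is its description by exponential last passage percolation (LPP), from which Johansson \cite{J} obtained the Tracy--Widom law $F_2$. We extend both to any number of species, with rates that depend on the species.

\subsection{Multi-species exclusion processes}
For rates that do not depend on the species, transition probabilities were obtained in \cite{TW,L1,BW}. De Gier, Mead and Wheeler \cite{GMW} found an explicit nested Bethe ansatz integral for the two-species TASEP with unit rates. They also computed the probability of total crossing, in which blocks of particles reverse their order, and its cumulative version for two species.

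With species-dependent rates, merging two species no longer gives a Markov process. Cantini \cite{C1,C2} showed that rates of the form $x_a-y_b$ are nevertheless Yang--Baxter integrable. This family contains the models of Karimipour \cite{K} ($x=y$) and of Lam and Williams \cite{LW} ($y=0$). For $y=0$, Lee \cite{L2} expressed the transition probabilities through products of scattering matrices. There are also Bethe ansatz results for two species with general rates \cite{Za} and for particles that cannot overtake \cite{RS}.

On a segment, the model with unit rates and one particle of each species is the oriented swap process. Bisi, Cunden, Gibbons and Romik \cite{BCGR} conjectured that its crossing times are jointly distributed as last passage times. This was proved for their maximum in \cite{BGR} and in full by Zhang \cite{Zh}, using shift invariance. For $x=y$, Maga and T\'oth \cite{MT} recently identified the law of each \emph{single} crossing time with that of a last passage time, by an argument that also applies to general $x,y$. They deduced a law of large numbers for the sorting time, but did not determine the joint law or the law of the sorting time. Finally, a crossing probability of the two-species Arndt--Heinzl--Rittenberg model converges to a product of $F_2$ and a Gaussian distribution function, for rates with a product stationary measure \cite{CGHSU}.

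\subsection{Model outline}
Each site carries a species in $\{0,1,\dots,r\}$, where $0$ is a hole. Neighbouring sites evolve by
\begin{equation}\label{rates}
(a,b)\mapsto(b,a)\quad\text{at rate}\quad \omega_{ab}=x_a-y_b>0,\qquad a>b.
\end{equation}
For $r=2$, any three positive rates have this form. There are $n_a$ particles of species $a$, and we put $N_a=n_a+\dots+n_r$ and $n=N_1$.

A configuration on $\Z$ is a pair $(\nu,w)$, where $\nu_1<\dots<\nu_n$ are the positions of the particles and the word $w=w_1\cdots w_n$ lists their species. Particles of one species keep their order, as do holes, and each pair is exchanged at most once. Hence the product $\Omega$ of the rates along a sequence of moves from $(\mu,u)$ to $(\nu,w)$ does not depend on the sequence. We set $\Omega=0$ if there is no such sequence.

Given sequences $\alpha$ and $\beta$, let $E_{ij}$ be independent exponential variables of rate $\alpha_i-\beta_j$, with $E_{ij}=\infty$ if this is not positive. The last passage times are
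\[
G(i,j)=E_{ij}+\max\{G(i-1,j),G(i,j-1)\},\qquad G(i,0)=G(0,j)=0 .
\]
We always take $\alpha=(x_r^{n_r},\dots,x_1^{n_1})$, where exponents denote repetition. The symbol $\oint$ includes a factor $dz/2\pi\mathrm i$ for each integration variable.

\subsection{Main results}
For $1\le k\le r$, let $w^{(k)}$ be the subword of $w$ formed by the letters $\ge k$. Put $p^{(1)}=\nu$. For $k\ge2$, let $p^{(k)}_i$ be the place in $w^{(k-1)}$ of the $i$th letter of $w^{(k)}$. Define $u^{(k)}$ and $q^{(k)}$ in the same way from $(\mu,u)$.

Level $k$ carries variables $z^{(k)}_1,\dots,z^{(k)}_{N_k}$, and $\A_k$ denotes the signed sum over their permutations. Put $\theta_k(k)=x_k$ and $\theta_k(c)=y_k$ for $c>k$. Define
\[
\phi^{(1)}_p(z)=(z-y_0)^{1-p},\qquad
\phi^{(k)}_p(z)=\prod_{l=1}^{p-1}\Big(\frac1{z-y_{k-1}}-\frac1{z^{(k-1)}_l-y_{k-1}}\Big)\quad(k\ge2),
\]
\[
D^{(k)}_w=\prod_{1\le i<j\le N_k}\frac{z^{(k)}_j-y_{k-1}}{z^{(k)}_j-\theta_k(w^{(k)}_i)},
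\]
and
\begin{equation}\label{Psi}
\begin{split}
\Psi_{\nu,w}&=\A_1\cdots\A_r\prod_{k=1}^rD^{(k)}_w\prod_{i=1}^{N_k}\phi^{(k)}_{p^{(k)}_i}(z^{(k)}_i),\\
\Psi^*_{\mu,u}&=\prod_{k=1}^r\Big[D^{(k)}_u\prod_{i=1}^{N_k}(z^{(k)}_i-y_{k-1})^2\,\phi^{(k)}_{q^{(k)}_i+1}(z^{(k)}_i)\Big]^{-1}.
\end{split}
\end{equation}

\begin{thm}\label{T1}
For every $r$, all rates \eqref{rates}, and any two configurations with the same numbers $n_a$,
\begin{equation}\label{green}
\PP(\mu,u\to\nu,w;t)=\Omega\oint\Psi_{\nu,w}\,\Psi^*_{\mu,u}\prod_{j=1}^ne^{t(z^{(1)}_j-x_{w_j})}.
\end{equation}
The contours are the circles $|z^{(k)}_i|=d_k$, where $d_1>\dots>d_r$ and all $x_a,y_b$ lie inside the smallest.
\end{thm}

For $r=2$, $x_a=1$ and $y_b=0$, inverting the variables gives the main formula of \cite[Theorem 2.1]{GMW}.

\subsubsection{Crossing times on a segment}
Run the process on a closed segment from the word $r^{n_r}\cdots1^{n_1}0^{n_0}$, with all $n_a\ge1$. Let $\tau_k$ be the first time at which all species $\ge k$ lie to the right of all species $<k$. The sorting time is $\max_k\tau_k$.

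\begin{thm}\label{T2}
\textup{(i)} Let $\beta=(y_0^{n_0},\dots,y_{r-1}^{n_{r-1}})$ and $Q_k=(N_k,\,n_0+\dots+n_{k-1})$. Then
\begin{equation}\label{lpp}
(\tau_1,\dots,\tau_r)\overset{d}{=}\big(G(Q_1),\dots,G(Q_r)\big).
\end{equation}
\textup{(ii)} Conversely, let the rates $\omega_{ab}>0$ be arbitrary, and give $E_{ij}$ the rate $\omega_{ab}$ when row $i$ belongs to species $a$ and column $j$ to species $b$. If \eqref{lpp} holds for every system formed by one letter from each of four distinct species, then the rates have the form \eqref{rates}.
\end{thm}

\subsubsection{Cumulative total crossing}
On $\Z$, take the step initial condition $\mu_j=j$, $u=r^{n_r}\cdots1^{n_1}$, with all $n_a\ge 1$. Fix walls $0\le s_1<\dots<s_r<s_{r+1}=\infty$ with $s_{a+1}-s_a>n_a$. Let $\PP_{\mathbf s}(t)$ be the probability that at time $t$, for every $a\ge1$, all particles of species $a$ lie strictly between $s_a$ and $s_{a+1}$.

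\begin{thm}\label{T3}
Put $\beta_j=y_a$ if $s_{a+1}-n_a<j\le s_{a+1}$ with $1\le a<r$, and $\beta_j=y_0$ otherwise. Then
\[
\PP_{\mathbf s}(t)=\PP\Big(\max_{1\le a\le r}G(N_a,s_a)\le t<\min_{1\le a<r}G(N_{a+1}+1,\,s_{a+1}-n_a)\Big).
\]
\end{thm}

\subsubsection{Limit laws}
For a rectangle $\Rc$ of cells with positive rates, put
\[
g_\Rc(z)=\sum_{\text{rows }i}\frac1{\alpha_i-z}+\sum_{\text{columns }j}\frac1{z-\beta_j},\qquad\max_j\beta_j<z<\min_i\alpha_i .
\]
Let $\zeta_\Rc$ be the minimizer of this convex function, and set $c_\Rc=g_\Rc(\zeta_\Rc)$ and $\sigma_\Rc=(g''_\Rc(\zeta_\Rc)/2)^{1/3}$. A point $Q$ stands for the rectangle from $(1,1)$ to $Q$, and $F_G$ is the standard normal distribution function.

\begin{thm}\label{T4}
Fix the rates, and let $L\to\infty$ with each $n_a/L$ converging to a positive limit.

\textup{(i)} On the segment, the variables $(\tau_k-c_{Q_k})/\sigma_{Q_k}$, $1\le k\le r$, converge jointly in law to independent variables with distribution $F_2$.

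\textup{(ii)} On $\Z$, suppose that $s_1/L$ and $(s_{a+1}-s_a-n_a)/L$, $a<r$, also have positive limits. Put $Q_a=(N_a,s_a)$ and $Q'_a=(N_{a+1},s_{a+1}-n_a)$. If $x_a<\lim\zeta_{Q'_a}$ for all $1\le a<r$, then uniformly in $t$,
\[
\PP_{\mathbf s}(t)=\prod_{a=1}^rF_2\Big(\frac{t-c_{Q_a}}{\sigma_{Q_a}}\Big)\prod_{a=1}^{r-1}F_G\Big(\frac{g_{Q'_a}(x_a)-t}{|g'_{Q'_a}(x_a)|^{1/2}}\Big)+o(1).
\]
Otherwise $\sup_t\PP_{\mathbf s}(t)\to0$. The same holds for $s_1=0$, with the first $F_2$ factor omitted.
\end{thm}

For example, take $r=2$, $x_a=y_a=a$ and $n_0=n_1=n_2$ in (i). The rescaled sorting time then has limiting distribution function $F_2^2$. In (ii), the choice $x=(\frac12,1)$, $y=0$, $(n_1,n_2)=(2L,L)$, $\mathbf s=(0,9L)$, $t=16L$ gives the limit $F_2(0)/2$. Unit rates with $r\ge2$ always fall in the vanishing case.

We do not treat backward hopping or Bernoulli initial data, both of which appear in \cite{GMW} for rates independent of the species.

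Section~\ref{S2} develops the nested Bethe ansatz and total crossing formulas. Section~\ref{S3} proves Theorem~\ref{T2}, and Section~\ref{S4} proves Theorems~\ref{T3} and~\ref{T4}. The proof of Theorem~\ref{T1} is completed in Appendix~\ref{AA}.

\section{Nested Bethe ansatz}\label{S2}

\subsection{Exchange relations}
Define $\Psi^{(k)}$ and $\Psi^{*(k)}$ as in \eqref{Psi}, using only the levels $k,\dots,r$. Both equal $1$ for $k=r+1$. The function $\Psi^{(k+1)}$ depends on the configuration only through the word $v=w^{(k)}$. Let $\psi^{(k)}$ be the row vector with entries
\[
\psi^{(k)}_v=\Psi^{(k+1)}_v\prod_{i<j}\big(z^{(k)}_j-\theta_k(v_i)\big)^{-1}.
\]
Then
\begin{equation}\label{rec}
\Psi^{(k)}=\A_k\Big[\psi^{(k)}_{w^{(k)}}\prod_i(z^{(k)}_i-y_{k-1})^{i-1}\phi^{(k)}_{p^{(k)}_i}(z^{(k)}_i)\Big].
\end{equation}
Write $(v_j,v_{j+1})=(c,d)$, and let $\tilde v$ be $v$ with these two letters exchanged. Define a triangular matrix $B_j$ by
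\[
(\psi B_j)_v=\begin{cases}y_d\psi_v,&c>d,\\ x_c\psi_v,&c=d,\\ x_c\psi_v+\psi_{\tilde v},&c<d.\end{cases}
\]

\begin{lem}\label{exch}
The vector $\psi^{(k)}\,(z^{(k)}_{j+1}-B_j)$ is symmetric in $z^{(k)}_j$ and $z^{(k)}_{j+1}$.
\end{lem}

\begin{proof}
We use downward induction on $k$. Put $\xi=z^{(k)}_j$, $\eta=z^{(k)}_{j+1}$ and $y=y_k$. We have $\psi^{(k)}_v=K\Psi^{(k+1)}_v/(\eta-\theta_k(c))$, where $K$ is symmetric in $\xi,\eta$ and is the same for $v$ and $\tilde v$. The function $\Psi^{(k+1)}_v$ involves $\xi,\eta$ only through the factors $\phi_p=\phi^{(k+1)}_p$. These are symmetric in $\xi,\eta$ unless $p=j+1$, and
\begin{equation}\label{step}
\phi_{j+1}(z)=\phi_j(z)\Big(\frac1{z-y}-\frac1{\xi-y}\Big).
\end{equation}
We compute the entry at $v$ in three cases.

If $d=k$, the index $p=j+1$ does not occur. The entry is $K\Psi^{(k+1)}_v$, which is symmetric. This is the only case when $k=r$.

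If $c=k<d$, then \eqref{step} gives $\Psi^{(k+1)}_v=X-\Psi^{(k+1)}_{\tilde v}/(\xi-y)$, with $X$ and $\Psi^{(k+1)}_{\tilde v}$ symmetric. The entry is the symmetric function
\[
K\Big[X-\Psi^{(k+1)}_{\tilde v}\Big(\frac1{\xi-y}+\frac1{\eta-y}\Big)\Big].
\]

If $c,d>k$, they are letters number $i$ and $i+1$ of the subword $v'$ of letters $>k$. Put $\xi'=z^{(k+1)}_i$ and $\eta'=z^{(k+1)}_{i+1}$. By \eqref{rec} and \eqref{step} the entry is
\[
\frac K{(\xi-y)(\eta-y)}\,\A_{k+1}\Big[Y\,(\xi-\eta')\big(\psi^{(k+1)}(\eta-B_i)\big)_{v'}\Big],
\]
where $Y$ is symmetric both in $\xi,\eta$ and in $\xi',\eta'$. Now
\[
(\xi-\eta')(\eta-B_i)-(\eta-\eta')(\xi-B_i)=(\xi-\eta)(\eta'-B_i).
\]
So the part antisymmetric in $\xi,\eta$ is a multiple of $\A_{k+1}[Y(\psi^{(k+1)}(\eta'-B_i))_{v'}]$. This vanishes by the induction hypothesis.
\end{proof}

Put $S_j(\xi,\eta)=(\eta-B_j)(\xi-B_j)^{-1}$. For a permutation $\sigma$, rearrange $(z_1,z_2,\dots)$ into $z_\sigma=(z_{\sigma(1)},z_{\sigma(2)},\dots)$ by any shortest sequence of adjacent exchanges. Attach the factor $S_j(z_a,z_b)$ to an exchange of $z_a$ and $z_b$, $a<b$, at places $j,j+1$. Let $S_\sigma$ be the product of these factors, from left to right. Lemma~\ref{exch} gives
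\begin{equation}\label{scat}
\psi^{(k)}(z_\sigma)=\psi^{(k)}(z)\,S_\sigma .
\end{equation}
Write $\bar\mu_j=\mu_j-j$ and $\bar\nu_j=\nu_j-j$. In Appendix~\ref{AA} we show that integrating out the levels $k\ge2$ in \eqref{green} leaves
\begin{equation}\label{Sform}
\PP(\mu,u\to\nu,w;t)=\Omega\sum_{\sigma\in S_n}\sgn\sigma\oint\langle u|S_\sigma|w\rangle\prod_{a=1}^ne^{t(z_a-x_{u_a})}(z_a-y_0)^{\bar\mu_a-\bar\nu_{\sigma^{-1}(a)}-1}.
\end{equation}

\subsection{Total crossing events}
Let $u=r^{n_r}\cdots1^{n_1}$ and $w=1^{n_1}\cdots r^{n_r}$. Write $\bar\mu_{k,i}$ and $\bar\nu_{k,i}$ for the values of $\bar\mu$ and $\bar\nu$ at the $i$th particle of species $k$ from the left. The following extends \cite[Proposition 2.1]{GMW} to all $r$ and all rates \eqref{rates}.

\begin{cor}\label{cross}
The probability of total crossing is
\begin{multline*}
\PP(\mu,u\to\nu,w;t)=\Omega\oint\prod_{k,i}e^{t(z_{k,i}-x_k)}\prod_{k<l}\prod_{i,j}\frac{z_{l,j}-z_{k,i}}{(z_{l,j}-x_k)(z_{l,j}-y_k)}\\
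\times\prod_{k=1}^r\det\Big[(z_{k,i}-x_k)^{i-j}(z_{k,i}-y_0)^{\bar\mu_{k,i}-\bar\nu_{k,j}-1}\Big]_{i,j=1}^{n_k}.
\end{multline*}
For the step initial condition this is a single determinant,
\begin{equation}\label{single}
\Omega\det\bigg[\oint\frac{z^{i-1}e^{t(z-x_{w_j})}}{(z-y_0)^{\bar\nu_j+1}\prod_{l<j}(z-x_{w_l})\prod_{l:\,w_l<w_j}(z-y_{w_l})}\bigg]_{i,j=1}^n.
\end{equation}
\end{cor}

\begin{proof}
In \eqref{Sform}, carry out $\sigma$ by first permuting the variables within each block of $u$ and then shuffling the blocks. The first stage does not change the word. In block $k$, each exchange contributes $(z_b-x_k)/(z_a-x_k)$. A variable moved from place $i$ to place $j$ of its block therefore acquires the power $(z-x_k)^{i-j}$.

The shuffle has at most $\sum_{k<l}n_kn_l$ factors, and each exchanges at most one pair of letters. Reaching $w$ takes exactly this many exchanges. So the shuffle reverses the blocks, and every factor is off-diagonal. Including its sign, the factor which turns $lk$ into $kl$ is $(z_a-z_b)/((z_a-x_k)(z_a-y_k))$, where $z_a$ belongs to species $l$. Summing over the first stage gives the determinants.

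If $\bar\mu=0$, expand the determinants and relabel the variables in each term by their final places. Block $k$ gives its Vandermonde product times $\prod_j(z_{k,j}-x_k)^{1-j}(z_{k,j}-y_0)^{-\bar\nu_{k,j}-1}$. These products and the numerators $z_{l,j}-z_{k,i}$ together form the Vandermonde determinant in all $n$ variables. This gives \eqref{single}.
\end{proof}

\section{Transfer matrices and crossing times}\label{S3}

\subsection{Commuting transfer matrices}
In this section a word is an arrangement of $N$ distinct letters from an ordered alphabet, each letter $a$ carrying parameters $x_a,y_a$. Repeated species are included by ordering their copies from left to right, so that they never exchange. An \emph{inversion} of a word is a pair $a>b$ with $a$ to the left of $b$. The dynamics only removes inversions.

Let $R_i(z)$ act on row vectors at places $i,i+1$. It fixes $\langle ab|$ if $a<b$. For $a>b$,
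\[
\langle ab|R_i(z)=\frac{(z-x_a)\langle ab|+\omega_{ab}\langle ba|}{z-y_b},\qquad
\langle ab|R_i(z)^{-1}=\frac{(z-y_b)\langle ab|-\omega_{ab}\langle ba|}{z-x_a}.
\]
Put $T(z)=R_1(z)R_2(z)\cdots R_{N-1}(z)$.

\begin{lem}\label{comm}
$T(z)T(z')=T(z')T(z)$.
\end{lem}

This is a consequence of the Yang--Baxter equation of \cite{C2}. Appendix~\ref{AB} contains a direct proof.

Let $\Lambda$ be the ring of symmetric functions, with complete, elementary and Schur functions $h_d$, $e_d$ and $s_\lambda$. Put $H(z)=\sum_{d\ge0}h_dz^{-d}$. In the spirit of Fomin and Greene \cite{FG}, Lemma~\ref{comm} defines a representation $\rho$ of $\Lambda$ by $\rho(H(z))=T(z)$, expanded at $z=\infty$. Each exchange in $T(z)$ has weight $\omega_{ab}/z+O(z^{-2})$. Hence $\rho(h_1)$ is the Markov generator $\M$, and $\rho(f)$ makes at most $\deg f$ exchanges.

\subsection{Factorization at a crossing}
Call the $l$ smallest letters \emph{low} and the others \emph{high}. Let $\Pi$ project onto the words whose first $l$ letters are low. Its range is the tensor product of the spaces of low and of high words, which carry representations $\rho^-$ and $\rho^+$.

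Fix a word $u$, with low and high subwords $u^-$ and $u^+$. Let $I$ be the set of high letters that are the larger member of some inversion of $u$. Let $J$ be the set of low letters that are the smaller member of some inversion of $u$.

\begin{prop}\label{cut}
Suppose that $I$ and $J$ are nonempty and that every pair in $I\times J$ is an inversion of $u$. There is a linear map $\Delta:\Lambda\to\Lambda\otimes\Lambda$, depending only on the multisets $\{x_a\}_{a\in I}$ and $\{y_b\}_{b\in J}$, such that
\[
\langle u|\rho(f)\Pi=\big(\langle u^-|\otimes\langle u^+|\big)\,(\rho^-\otimes\rho^+)(\Delta f)\qquad(f\in\Lambda).
\]
\end{prop}

\begin{proof}
Put $m=|I|$ and $m'=|J|$. Define a linear map on $\Lambda^{\otimes3}$ by
\[
\Phi(f\otimes f^-\otimes f^+)=\langle u|\rho(f)\,\Pi\,\big(\rho^-(f^-)\otimes\rho^+(f^+)\big).
\]
Let $H,H^-,H^+$ be the series $H(z)$ in the three tensor factors, and set
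\[
U(z)=\frac{H^-(z)}{H(z)}\prod_{a\in I}(z-x_a),\qquad V(z)=\frac{H(z)}{H^+(z)}\prod_{b\in J}(z-y_b).
\]

\emph{Step 1: $\Phi(FU(z))$ and $\Phi(FV(z))$ are polynomials in $z$ for every $F\in\Lambda^{\otimes3}$.}
The operators $R_i$ with $i\ne l$ commute with $\Pi$. Multiplying $F$ by $H^-/H$ therefore replaces $\Pi$ in the definition of $\Phi$ by
\[
T^{-1}\,\Pi\,R_1\cdots R_{l-1}=R_{N-1}^{-1}\cdots R_l^{-1}\,\Pi .
\]
Apply this to a word $w$ occurring in $\langle u|\rho(f)$. When $R_i^{-1}$ acts, the letter at place $i$ is still $w_i$. It contributes the denominator $z-x_{w_i}$ at most once, and only if $w_i>w_j$ for some $j>i$. For the result to survive $\Pi$, exactly one of $w_l,\dots,w_N$ must be low. That letter is the smallest among them, so it contributes no denominator. Every inversion of $w$ is an inversion of $u$. Hence the common denominator divides $\prod_{a\in I}(z-x_a)$.

Similarly, multiplying by $H/H^+$ replaces $\Pi$ by $R_1\cdots R_l\,\Pi$. Here $R_i$ contributes $z-y_{w_{i+1}}$ only if $w_{i+1}$ is smaller than an earlier letter. Exactly one of $w_1,\dots,w_{l+1}$ is high, and it is the largest. So the denominator divides $\prod_{b\in J}(z-y_b)$.

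\emph{Step 2: reduction to a rectangle.}
Let $\mathfrak a\subset\Lambda^{\otimes3}$ be the ideal generated by the coefficients of the negative powers of $z$ in $U$ and $V$. It depends only on the two multisets, and $\Phi(\mathfrak a)=0$ by Step~1. Measure degree in the first tensor factor. Up to terms of lower degree, the generators are $\pm e_d$ for $d>m$ and $h_d$ for $d>m'$.

Let $\square$ be the rectangle with $m$ rows and $m'$ columns. By the two Jacobi--Trudi formulas, each $s_\lambda$ with $\lambda\not\subseteq\square$ is congruent modulo $\mathfrak a$ to an element of lower degree. Induction on the degree gives linear maps $\Delta_\lambda:\Lambda\to\Lambda\otimes\Lambda$, chosen from $\mathfrak a$ alone, with
\[
f\otimes1\otimes1\equiv\sum_{\lambda\subseteq\square}s_\lambda\otimes\Delta_\lambda f\pmod{\mathfrak a}.
\]

\emph{Step 3: evaluation.}
The inversions of $u$ between a high and a low letter are exactly the pairs in $I\times J$. It therefore takes at least $mm'$ exchanges to reach the range of $\Pi$, and $\Phi$ kills every element of degree less than $mm'$. Only $\lambda=\square$ contributes.

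Let $\kappa$ be the number of standard tableaux of shape $\square$. Then $h_1^{mm'}\equiv\kappa s_\square$ modulo $\mathfrak a$ and terms of lower degree. The number $\kappa$ also counts the orders in which the $mm'$ exchanges can be made. Thus
\[
\kappa\,\langle u|\rho(s_\square)\Pi=\langle u|\M^{mm'}\Pi=\kappa\prod_{a\in I,\,b\in J}\omega_{ab}\;\langle u^-|\otimes\langle u^+| .
\]
The map $\Delta=\big(\prod_{a\in I,\,b\in J}\omega_{ab}\big)\Delta_\square$ has the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}(i)}
We compare the process with a doubled one. Its species are $0'<0''<1'<1''<\dots<r'<r''$, with $x_{a'}=x_a$ and $y_{a''}=y_a$. The remaining parameters play no role. For $0\le i\le j\le r$ put
\[
u_{ij}=j^{n_j}\cdots i^{n_i},\qquad \hat u_{ij}=(i')^{n_i}\cdots(j')^{n_j}\,(i'')^{n_i}\cdots(j'')^{n_j}.
\]
In the doubled process, let $\tau_k$ be the first time at which all $a',a''$ with $a\ge k$ lie to the right of all $b',b''$ with $b<k$.

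The only inversions of $\hat u_{0r}$ are the pairs $(a',b'')$ with $a>b$. So the primed letters keep their order, as do the double-primed ones. The times at which the $p$th primed letter from the right passes the $q$th double-primed letter from the left satisfy the recursion defining $G(p,q)$. The right side of \eqref{lpp} is therefore the vector $(\tau_k)$ of the doubled process.

For nonnegative times $\mathbf t=(t_k)_{i<k\le j}$, let $|\mathbf t\rangle$ be the column vector with entries $\PP_w(\tau_k\le t_k\text{ for all }k)$, in either process. We claim that
\begin{equation}\label{claim}
\langle u_{ij}|\rho(f)|\mathbf t\rangle=\langle\hat u_{ij}|\rho(f)|\mathbf t\rangle\qquad(f\in\Lambda).
\end{equation}
The case $f=1$, $i=0$, $j=r$ is the theorem.

We use induction on $j-i$. For $i=j$ there are no inversions, and both sides equal the constant term of $f$. For $i<j$, choose $k$ with $t=t_k$ minimal, and call the letters with index less than $k$ low. Once this crossing has occurred it persists, and the low and high words evolve independently. The Markov property at time $t$ gives
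\[
\rho(f)|\mathbf t\rangle=\sum_{d\ge0}\frac{t^d}{d!}\,\rho(fh_1^d)\,\Pi\,\big(|\mathbf t^-\rangle\otimes|\mathbf t^+\rangle\big),
\]
where $\mathbf t^-=(t_p-t)_{p<k}$ and $\mathbf t^+=(t_p-t)_{p>k}$.

Proposition~\ref{cut} applies to both initial words. For $u_{ij}$, the sets $I$ and $J$ consist of all high and all low letters. For $\hat u_{ij}$, they consist of the high primed and the low double-primed letters. The two multisets are the same in both cases, and so is $\Delta$. The subwords are $u_{i,k-1},u_{kj}$ in the first case and $\hat u_{i,k-1},\hat u_{kj}$ in the second. The induction hypothesis now proves \eqref{claim}, term by term in $d$. \qed

\subsection{Proof of Theorem~\ref{T2}(ii)}
Take species $a>b>c>d$ and the initial word $abcd$. Let $\tau$ be the time at which both $a$ and $b$ have passed both $c$ and $d$. Write $\M=\M_0+\M_1$, where $\M_1$ contains the exchanges of $a$ with $b$ and of $c$ with $d$. Let $W_w(t)$ be the probability that $\tau\le t$ under $\M_0$, starting from $w$. Then $W_{abcd}$ is the distribution function of the last passage time corresponding to $\tau$.

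Put $\Sigma=\omega_{bc}+\omega_{ad}$, $\Sigma'=\omega_{ac}+\omega_{bd}$ and $\varpi=\omega_{ac}\omega_{ad}\omega_{bc}\omega_{bd}$. Summing over the two possible orders of the four exchanges,
\[
W_{abcd}(t)=\varpi\Big(\frac{2t^4}{4!}-(2\Sigma+3\Sigma')\frac{t^5}{5!}\Big)+O(t^6).
\]
Exchanging $a$ with $b$, or $c$ with $d$, interchanges $\Sigma$ and $\Sigma'$. If $w$ does not begin with the two letters $a,b$, then $(\M_1W)_w=0$. Indeed, a move of $\M_1$ then at most reorders a sum of two independent exponentials. Duhamel's formula gives
\[
\PP(\tau\le t)-W_{abcd}(t)=\int_0^t\big(e^{(t-s)\M}\M_1W(s)\big)_{abcd}\,ds=(\omega_{ab}+\omega_{cd})\,\varpi\,(\Sigma'-\Sigma)\frac{t^6}{6!}+O(t^7).
\]
So \eqref{lpp} forces $\Sigma=\Sigma'$. Set $x_a=\omega_{a0}$ and $y_b=\omega_{r0}-\omega_{rb}$. The relation for the species $r>a>b>0$ reads $\omega_{ab}=x_a-y_b$. The cases $a=r$ and $b=0$ hold by definition. \qed

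\section{Cumulative total crossing probability under the step initial condition}\label{S4}

\subsection{Reduction to corner growth}
For $1\le j\le n$, put $a_j=\alpha_{n+1-j}$ and $\lambda_j(t)=\#\{c\ge1:G(n+1-j,c)\le t\}$. Then $\lambda_1\le\dots\le\lambda_n$ is a Markov chain. The entry $\lambda_j$ increases at rate $a_j-\beta_{\lambda_j+1}$ whenever the order is preserved. The next formula is of a known type \cite{RS,IMS}, and we include its short proof.

\begin{lem}\label{growth}
If $a_j>\beta_c$ for all $j$ and all $c\le\lambda_j+1$, then
\[
\PP(\lambda(t)=\lambda)=\prod_{j}\prod_{c\le\lambda_j}(a_j-\beta_c)\cdot\det\bigg[\oint\frac{z^{i-1}e^{t(z-a_j)}}{\prod_{l<j}(z-a_l)\prod_{c\le\lambda_j+1}(z-\beta_c)}\bigg]_{i,j=1}^n ,
\]
where the contour encloses all poles.
\end{lem}

\begin{proof}
Call the determinant $D(\lambda)$. Differentiating column by column gives
\[
\partial_tD(\lambda)=\sum_j\big[D(\lambda-\mathbf e_j)-(a_j-\beta_{\lambda_j+1})D(\lambda)\big].
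\]
If $\lambda_1=0$, then $D(\lambda-\mathbf e_1)=0$, because the first column has an entire integrand. If $\lambda_j=\lambda_{j+1}$, the two forbidden terms are $D(\lambda-\mathbf e_{j+1})-(a_j-\beta_{\lambda_j+1})D(\lambda)$. Together they multiply the integrand of column $j+1$ by $z-a_j$. That column becomes proportional to column $j$, so these terms cancel. With the prefactor included, this is the master equation. At $t=0$ the matrix is lower triangular, with diagonal entries $\mathbf 1_{\lambda_j=0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
On the event in question, $w=1^{n_1}\cdots r^{n_r}$, so $a_j=x_{w_j}$. Particle $j$ has overtaken $\bar\nu_j$ holes. If it has species $a$, put $\lambda_j=\bar\nu_j+n_1+\dots+n_{a-1}$. This maps the allowed configurations bijectively onto the weakly increasing sequences $\lambda$ with
\begin{equation}\label{range}
s_a\le\lambda_j<s_{a+1}-n_a\qquad\text{whenever }w_j=a .
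\end{equation}
For such $j$, the list $\beta_1,\dots,\beta_{\lambda_j}$ consists of $\bar\nu_j$ copies of $y_0$ and $n_b$ copies of $y_b$ for each $1\le b<a$. Moreover $\beta_{\lambda_j+1}=y_0$. Hence \eqref{single}, including $\Omega$, equals the expression in Lemma~\ref{growth}. Species $a$ corresponds to the rows $N_{a+1}+1,\dots,N_a$. Summing over \eqref{range} gives the theorem.
\end{proof}

\subsection{Limit laws}
The parameters now take finitely many fixed values, and all rectangles have sides $O(L)$. Let $G_\Rc$ be the last passage time across $\Rc$. We use two known estimates.

First, fix $z$ in the domain of $g_\Rc$. Border $\Rc$ with a zeroth row of rates $z-\beta_j$, a zeroth column of rates $\alpha_i-z$, and a corner of weight $0$. The passage time from the corner in this stationary model has mean $g_\Rc(z)$ \cite[Section 4]{E1}. Therefore
\begin{equation}\label{mean}
\EE G_\Rc\le g_\Rc(z).
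\end{equation}
The bound remains true if the passage time includes one extra first row with parameter $z$. By reversing paths, the same holds for one extra last row.

Second, independent exponentials of rates $\omega_e$ satisfy $\operatorname{Var}F\le4\sum_e\omega_e^{-2}\EE(\partial_eF)^2$ \cite{BL}. The gradient of $G_\Rc$ is the indicator of the optimal path, so
\begin{equation}\label{var}
\operatorname{Var}G_\Rc=O(L).
\end{equation}

We also need the following one-point limit. Related results are in \cite{O,E2}, and a proof is given in Appendix~\ref{AC}.

\begin{lem}\label{tw}
Suppose both sides of $\Rc$ have length of order $L$, and $\zeta_\Rc$ stays a positive distance from the parameters of $\Rc$. Then $(G_\Rc-c_\Rc)/\sigma_\Rc$ converges in law to $F_2$.
\end{lem}

The condition on $\zeta_\Rc$ holds whenever each parameter value in $\Rc$ has multiplicity of order $L$. The next proof combines slow decorrelation with localization of paths, following the method of \cite{CFP,FN}.

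\begin{prop}\label{dec}
Let $Q_k$ be the points in either part of Theorem~\ref{T4}, omitting $Q_1$ if $s_1=0$. There are disjoint deterministic sets of cells $\mathcal D_k$, each meeting every row in $o(L)$ cells, and random variables $X_k$ depending only on the weights in $\mathcal D_k$, such that
\[
\frac{G(Q_k)-c_{Q_k}}{\sigma_{Q_k}}-X_k\to0\quad\text{in probability}.
\]
\end{prop}

\begin{proof}
Divide coordinates by $L$, and let $\bar g_{\mathbf p,\mathbf q}$ be the limit of $g/L$ for the rectangle from $\mathbf p$ to $\mathbf q$. Put $\mathbf q_k=\lim Q_k/L$ and $\bar\zeta_k=\lim\zeta_{Q_k}$. The set
\[
\Gamma_k=\{\mathbf v\in[0,\mathbf q_k]:\bar g'_{0,\mathbf v}(\bar\zeta_k)=0\}
\]
is a piecewise linear curve from $0$ to $\mathbf q_k$ with positive, finite slopes. Increasing $k$ removes rows and adds columns, which strictly decreases $\bar g'$ at any common point of the domains. So the $\bar\zeta_k$ are distinct. Since $\bar g_{0,\mathbf v}$ is strictly convex for $\mathbf v\neq0$, the curves meet only at $0$.

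Fix $k$ and drop it from the notation. For small $\epsilon>0$, let
\[
P=\big(\lfloor\epsilon L(\alpha_1-\zeta_Q)^2\rfloor,\lfloor\epsilon L(\zeta_Q-\beta_1)^2\rfloor\big),\qquad\mathbf p=\lim P/L\in\Gamma .
\]
Let $\Rc$ be the rectangle from $P+(1,1)$ to $Q$. We have $g_P+g_\Rc=g_Q$, and both $g'_P$ and $g'_\Rc$ are $O(1)$ at $\zeta_Q$. It follows that
\begin{equation}\label{slow}
G(Q)\ge G(P)+G_\Rc,\qquad c_P+c_\Rc=c_Q+o(1),\qquad\sigma_Q^3-\sigma_\Rc^3=\sigma_P^3+O(1)=O(\epsilon L).
\end{equation}

Fix $\delta>0$. We claim that, with probability tending to one, the optimal path in $\Rc$ stays within distance $\delta$ of $\Gamma\cap[\mathbf p,\mathbf q]$ in the scaled coordinates. If $\mathbf v\in[\mathbf p,\mathbf q]\setminus\Gamma$, then $\bar g'_{\mathbf p,\mathbf v}(\bar\zeta)\ne0$. So for some $z$ near $\bar\zeta$,
\[
\bar g_{\mathbf p,\mathbf v}(z)+\bar g_{\mathbf v,\mathbf q}(\bar\zeta)<\bar g_{\mathbf p,\mathbf q}(\bar\zeta)=\lim c_\Rc/L .
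\]
This inequality persists when both rectangles on the left are enlarged to contain a small box around $\mathbf v$. By \eqref{mean}, \eqref{var} and Lemma~\ref{tw}, the optimal path avoids that box with probability tending to one. Finitely many such boxes cover the points at distance at least $\delta$, which proves the claim.

For each $\epsilon$, these tubes are disjoint for different $k$ once $\delta$ is small. By a diagonal argument, we may let $\epsilon,\delta\to0$ so slowly with $L$ that the tubes are disjoint and the claim and Lemma~\ref{tw} still apply. Let $\mathcal D$ be the tube, let $\tilde G$ be the passage time across $\Rc$ restricted to it, and put $X=(\tilde G-c_\Rc)/\sigma_Q$. By \eqref{slow},
\[
(G(Q)-c_Q)/\sigma_Q\ge X+o(1)\quad\text{in probability},
\]
and both sides converge in law to $F_2$. Applying $\arctan$ and taking expectations shows that their difference tends to zero in probability.
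\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Part (i) follows from Theorem~\ref{T2}, Lemma~\ref{tw} and Proposition~\ref{dec}.

For (ii), write $G'_a=G(N_{a+1}+1,s_{a+1}-n_a)$. This is the passage time across $Q'_a$ with one extra last row of parameter $x_a$. Such a row can produce Gaussian fluctuations, as in \cite{BBP}.

Suppose that $x_a<\lim\zeta_{Q'_a}$. Then $x_a$ lies in the domain of $g_{Q'_a}$, and $g'_{Q'_a}(x_a)$ is negative and of order $L$. As $j$ increases from $0$, the quantity $g'_{(N_{a+1},j)}(x_a)$ decreases in bounded steps from a positive value of order $L$. Choose $Q^*=(N_{a+1},j^*)$ with $g'_{Q^*}(x_a)=O(1)$. Then $\zeta_{Q^*}=x_a+O(1/L)$. Let $Z_a$ be the sum of the weights in the extra row over the columns $j^*<j\le s_{a+1}-n_a$. We have
\[
G'_a\ge G(Q^*)+Z_a,\qquad\EE Z_a=g_{Q'_a}(x_a)-g_{Q^*}(x_a),\qquad\operatorname{Var}Z_a=|g'_{Q'_a}(x_a)|+O(1).
\]
By Lemma~\ref{tw} and \eqref{var}, $G(Q^*)-g_{Q^*}(x_a)=o(\sqrt L)$ in mean absolute value. By \eqref{mean}, $\EE G'_a\le g_{Q'_a}(x_a)$. The nonnegative difference $G'_a-G(Q^*)-Z_a$ thus has mean $o(\sqrt L)$, and
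\[
G'_a-g_{Q'_a}(x_a)=Z_a-\EE Z_a+o(\sqrt L)\quad\text{in probability}.
\]
Delete from $Z_a$ the $o(L)$ terms whose cells lie in the sets $\mathcal D_k$. This changes $Z_a-\EE Z_a$ by $o(\sqrt L)$ in probability. The remaining sums are asymptotically normal. They lie in different rows, so they are independent of each other and of the $X_k$. This gives joint convergence of all the passage times in Theorem~\ref{T3} to independent limits. The limiting distribution functions are continuous, so the formula holds uniformly in $t$.

Finally, suppose that $x_a\ge\lim\zeta_{Q'_a}$ for some $a$. Apply \eqref{mean} and \eqref{var} to the extended rectangle, with $z$ fixed just below $\lim\zeta_{Q'_a}$. This gives $G'_a\le c_{Q'_a}+o(L)$ in probability. On the other hand $g_{Q_{a+1}}(z)=g_{Q'_a}(z)+n_a/(z-y_a)$, so $c_{Q_{a+1}}-c_{Q'_a}$ is positive and of order $L$. Hence $\sup_t\PP_{\mathbf s}(t)\le\PP(G(Q_{a+1})<G'_a)\to0$.
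\end{proof}

\appendix

\section{Proof of Theorem~\ref{T1}}\label{AA}

Let $\mathcal I(\mathcal C;t)$ be the integral in \eqref{green}, without $\Omega$, for $\mathcal C=(\nu,w)$. Let $\gamma(\mathcal C)$ be the total rate of leaving $\mathcal C$. We prove
\begin{equation}\label{master}
\partial_t\mathcal I(\mathcal C;t)=\sum_{\mathcal C'\to\mathcal C}\mathcal I(\mathcal C';t)-\gamma(\mathcal C)\mathcal I(\mathcal C;t),\qquad\mathcal I(\mathcal C;0)=\mathbf 1_{\mathcal C=(\mu,u)},
\end{equation}
where the sum is over the configurations that lead to $\mathcal C$ in one move.

This suffices. If $\mathcal C$ cannot be reached from $(\mu,u)$, neither can any $\mathcal C'$. All derivatives of the entire function $\mathcal I(\mathcal C;\cdot)$ then vanish at $0$, so it is zero. Consequently $\Omega\mathcal I$ solves the master equation on the reachable configurations. That system is triangular and has a unique solution.

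\subsection*{Evolution}
By \eqref{rec}, $\Psi_{\nu,w}=\A_1[\psi^{(1)}_w\,\Theta]$ with $\Theta=\prod_j(z_j-y_0)^{j-\nu_j}$ and $z=z^{(1)}$. This makes sense for all $\nu\in\Z^n$. Lowering $\nu_j$ by one multiplies $\Theta$ by $z_j-y_0$. Hence
\[
\sum_j(z_j-x_{w_j})\,\Psi_{\nu,w}=\sum_j\big[\Psi_{\nu-\mathbf e_j,w}-(x_{w_j}-y_0)\Psi_{\nu,w}\big].
\]
This is the required equation except where $\nu_{j+1}=\nu_j+1$. For such $j$, put $(c,d)=(w_j,w_{j+1})$. The terms
\[
\Psi_{\nu-\mathbf e_{j+1},w}-(x_c-y_0)\Psi_{\nu,w}=\A_1\big[(z_{j+1}-x_c)\psi^{(1)}_w\Theta\big]
\]
must equal $-\omega_{cd}\Psi_{\nu,w}$ if $c>d$, zero if $c=d$, and $\Psi_{\nu,\tilde w}$ if $c<d$. In each case the difference is $\A_1[(\psi^{(1)}(z_{j+1}-B_j))_w\Theta]$. Since $\Theta$ is symmetric in $z_j,z_{j+1}$, this vanishes by Lemma~\ref{exch}.

\subsection*{Initial condition}
We show by downward induction on $k$ that, for $z^{(k-1)}$ on its contour,
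\begin{equation}\label{orth}
\oint\Psi^{(k)}\Psi^{*(k)}=\prod_{l\ge k}\mathbf 1_{p^{(l)}=q^{(l)}},
\end{equation}
where the integral is over the levels $\ge k$. The case $k=r+1$ is trivial, and $k=1$ is the initial condition.

Write $z=z^{(k)}$, $y=y_{k-1}$, $p=p^{(k)}$ and $q=q^{(k)}$. The sequences $p^{(l)}$ with $l>k$ determine $w^{(k)}$. So the induction hypothesis says that
\[
\prod_{i<j}\big(z_j-\theta_k(u^{(k)}_i)\big)\oint\psi^{(k)}(z)\,\Psi^{*(k+1)}=\langle u^{(k)}| ,
\]
with the integral over the levels $>k$. By \eqref{rec} and \eqref{scat}, the left side of \eqref{orth} is
\begin{equation}\label{terms}
\sum_\sigma\sgn\sigma\oint\langle u^{(k)}|S_\sigma|w^{(k)}\rangle\prod_a(z_a-y)^{\pi(a)-a-2}\,\chi_{p_{\pi(a)},q_a}(z_a),
\end{equation}
where $\pi=\sigma^{-1}$ and $\chi_{i,j}=\phi^{(k)}_i/\phi^{(k)}_{j+1}$. For $k=1$, the same calculation with the exponential included gives \eqref{Sform}.

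If $i>j$, then $\chi_{i,j}$ is a polynomial in $(z-y)^{-1}$. If $i\le j$, it is $(z-y)^{j-i+1}$ times a function that is holomorphic on $|z|\le d_k$ and equals $1$ at $y$. Here we use $d_{k-1}>d_k$ when $k\ge2$. Thus $\oint(z-y)^{-2}\chi_{i,j}=\mathbf 1_{i=j}$, and the term $\sigma=\mathrm{id}$ gives the right side of \eqref{orth}.

Let $\sigma\ne\mathrm{id}$. Let $a$ be the least index it moves, and put $b=\sigma(a)$. Then $b>a$, $\pi(a)>a$ and $\pi(b)=a$. There are two cases.

Suppose $p_{\pi(a)}>q_a$. The variable $z_a$ occurs in exactly $\pi(a)-a$ factors of $S_\sigma$, always as the first argument. Each such factor is holomorphic for $|z_a|\ge d_k$ and is $O(1/z_a)$. The integrand is therefore holomorphic there and is $O(z_a^{-2})$. The $z_a$ integral vanishes.

Suppose $p_{\pi(a)}\le q_a$. Then $p_a<q_a\le q_b-(b-a)$. The variable $z_b$ occurs in $S_\sigma$ only as a second argument, so $S_\sigma$ is a polynomial in $z_b$. The total power of $z_b-y$ is $q_b-(b-a)-p_a-1\ge0$. The integrand is holomorphic for $|z_b|\le d_k$, and the $z_b$ integral vanishes.

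This proves \eqref{orth}, and hence \eqref{master}. \qed

\section{Proof of Lemma~\ref{comm}}\label{AB}

Consider first three letters $1<2<3$. The diagonal entries of $T(z)T(z')$ are symmetric in $z,z'$ because $T$ is triangular. The rows sum to one, so we need not check the column $|123\rangle$. After multiplication by $(z-y_1)(z-y_2)(z'-y_1)(z'-y_2)$, the other nonzero entries are
\begin{align*}
312\to132:&\quad\omega_{31}(z-x_3)(z'-x_3)(z+z'-y_1-y_2),\\
231\to213:&\quad\omega_{31}(z-y_2)(z'-y_2)(z+z'-x_2-x_3),\\
321\to312:&\quad\omega_{21}(z-x_3)(z'-x_3)(z+z'-x_2-y_2),\\
321\to231:&\quad\omega_{32}(z-x_3)(z'-x_3)(z+z'-x_2-y_2),\\
321\to132:&\quad\omega_{21}\omega_{31}(z-x_3)(z'-x_3),\\
321\to213:&\quad\omega_{31}\omega_{32}\big[z^2+zz'+z'^2-(x_2+x_3+y_2)(z+z')+x_2x_3+x_2y_2+x_3y_2\big].
\end{align*}
All are symmetric.

The operators $R_i(z)$ and $R_i(z')$ commute. With $C_i=R_i(z)R_i(z')^{-1}$, the three-letter case reads
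\[
C_i\,R_{i+1}(z)R_i(z')=R_{i+1}(z')R_i(z)\,C_{i+1}.
\]
For general $N$, operators on disjoint pairs of places commute, so
\[
T(z)T(z')=R_1(z')\,C_1\,[R_2(z)R_1(z')]\cdots[R_{N-1}(z)R_{N-2}(z')]\,R_{N-1}(z').
\]
Moving $C$ to the right through the brackets interchanges $z$ and $z'$. \qed

\section{Proof of Lemma~\ref{tw}}\label{AC}

Drop the index $\Rc$, and put $\Xi(z)=\prod_j(z-\beta_j)/\prod_i(\alpha_i-z)$. By \cite[Theorems 1 and 3]{BP}, $\PP(G\le t)=\det(1-K)_{L^2(t,\infty)}$, where
\[
K(v,v')=\oint\!\!\oint\frac{e^{z'v'-zv}}{z'-z}\,\frac{\Xi(z)}{\Xi(z')}.
\]
The $z$ contour encloses the $\alpha_i$ and the $z'$ contour encloses the $\beta_j$. They are disjoint, and neither contains the other. The formula is stated in \cite{BP} with at least as many rows as columns. The other case follows by transposition.

Let $f(z)=\log\Xi(z)-cz$. Then $f'=g-c$ and
\[
f(z)-f(\zeta)=\sigma^3(z-\zeta)^3/3+O(L|z-\zeta|^4),
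\]
with $\sigma^3$ of order $L$. Since $g'(\zeta)=0$,
\[
f'(z)=(z-\zeta)^2\Big[\sum_i\frac1{(\alpha_i-\zeta)^2(\alpha_i-z)}+\sum_j\frac1{(\zeta-\beta_j)^2(z-\beta_j)}\Big].
\]
On the rays $z=\zeta+se^{\pm\mathrm i\pi/4}$, $s\ge0$, this gives
\[
\frac d{ds}\operatorname{Re}f(z)=-\frac{s^2}{\sqrt2}\sum_{\vartheta}\frac1{|\vartheta-\zeta|\,|\vartheta-z|^2},
\]
where $\vartheta$ runs over all the $\alpha_i$ and $\beta_j$. Hence $\operatorname{Re}(f(z)-f(\zeta))\le-\varepsilon L\min(s,s^3)$ for some $\varepsilon>0$. The same bound holds for $-f$ on the rays $\zeta-se^{\pm\mathrm i\pi/4}$.

Deform the two contours to these pairs of rays, shifted by $1/\sigma$ and $-1/\sigma$ respectively. The shift changes $f$ by $O(1+L^{2/3}\min(s^2,1))$. So the bounds persist with a smaller $\varepsilon$ and an additive constant. Substitute
\[
z=\zeta+Z/\sigma,\quad z'=\zeta+Z'/\sigma,\quad v=c+\sigma\xi,\quad v'=c+\sigma\xi'.
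\]
By dominated convergence, $\sigma e^{\zeta(v-v')}K(v,v')$ tends to the Airy kernel at $(\xi,\xi')$. Since $\operatorname{Re}Z\ge1$ and $\operatorname{Re}Z'\le-1$, it is also $O(e^{-\xi-\xi'})$, uniformly for $\xi,\xi'$ bounded below. Hadamard's inequality then gives convergence of the Fredholm series to $F_2$. \qed

\end{document}
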